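# The noncommutative cylinder as an obstruction to thickening moduli spaces

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

This paper decides an existence problem in Kapranov's noncommutative geometry [8]. Kapranov proved that a smooth affine variety $X$ of dimension $n$ has an NC-smooth thickening. This is a sheaf of algebras with abelianization $\mathcal O_X$ whose completion at each point is the ring of noncommutative power series
$$\mathbb C\langle\langle t_1,\dots,t_n\rangle\rangle. \tag{1}$$
He also thickened Grassmannians and flag varieties, and proposed a thickening of moduli spaces of vector bundles. At a stable bundle on a curve, (1) is the base of the versal noncommutative deformation. The problem is whether these bases are the completions of a single sheaf of algebras on the moduli space.

We show that in general they are not. Let $U(r,d)$ be the moduli space of stable bundles of rank $r$ and degree $d$ on a smooth projective curve of genus $g\ge2$. Let $SU(r,\Lambda)$ be the locus of those with determinant $\Lambda$. Neither space has an NC-smooth thickening when
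$$(r-1)(g-1)\ge4,\qquad\text{or}\qquad (r-1)(g-1)=3\ \text{ and }\ \gcd(r,d)=1 \tag{2}$$
(Theorem 5.0). In particular, the local noncommutative structures that Toda [15] constructed on moduli spaces of stable sheaves cannot in general be glued (Corollary 5.1).

The first step of the proof resembles a construction of Cortiñas [2]. There the cylinder of a quasi-free algebra is identified with a tensor algebra of $1$-forms. The cocycle condition, expanded in low degrees, produces a curvature, whose trace gives a Chern character. We take the cylinder of a thickening and make one of its two ends central. The result is a bundle of tensor algebras on $X$. Its cocycle condition gives an associative product
$$m:T_X[-1]\otimes T_X[-1]\to T_X[-1] \tag{3}$$
whose commutator is the Atiyah class (Theorem 2.0).

The product depends on the thickening, so all products must be excluded at once. We do this by extending $m$ to the points that the moduli space omits. Suppose $X=W^\circ/G$, where $W^\circ$ is open in a smooth $G$-variety $W$ and its complement has codimension at least $4$. Then the Lie algebra of every stabilizer in $W$ becomes an associative algebra, and the normal space to the orbit becomes a bimodule over it (Theorem 3.0).

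If $W$ is a representation of a connected reductive group, this gives a complete answer (Theorem 4.0). The quotient $X$ has an NC-smooth thickening if and only if
$$G\cong\prod_{i=1}^tGL(V_i),\qquad W\cong\bigoplus_{i,j=0}^t\operatorname{Hom}(V_i,V_j)^{a_{ij}},\qquad V_0=\mathbb C. \tag{4}$$
For vector bundles with $\gcd(r,d)>1$, a single stabilizer gives a contradiction. In the coprime case we use the trace of $m$, which is a class in $H^1(X,\Omega^1)$, and compare its values at two unstable bundles.

The construction for moduli of bundles in [8, §5] has a gap, pointed out by Polishchuk and Tu [13], who thickened Jacobians by another method. Toda [15] thickened moduli spaces of framed sheaves. Without a framing he obtained local thickenings and left open whether they glue. Dyer and Polishchuk [6] showed that for bundles on a curve the local thickenings glue to an algebroid. As far as we know, the existence of a sheaf of algebras has not been decided before.

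Theorem 2.0 is in substance Kapranov's second order obstruction [8, §4]. The cylinder lets us prove it from a hypothesis on the completions alone. Bundles of noncommutative jets also appear in [12] and [13], and infinitesimal cohomology of Kapranov's thickenings is studied in [3]. Comparing cohomology on a quotient stack and on its stable locus is a standard device; see [14]. The existence half of Theorem 4.0 is the framing argument of [8] and [15]. The new points are the passage to stabilizers, the converse half of Theorem 4.0, and the trace argument.

Section 1 fixes the terminology. Section 2 constructs the product (3), and section 3 extends it and defines its traces. Section 4 treats linear quotients, including quiver moduli and toric varieties. Section 5 treats bundles on a curve, and ends with the cases that remain undecided.

## 1. Notations and definitions

**Conventions 1.0.** We work over $\mathbb C$. Varieties are separated, points are closed, and sheaves on varieties are Zariski sheaves. Algebras are associative. They are unital, except for the algebra structures on Lie algebras and tangent complexes constructed below. We write $\sigma$ for the symmetry of a tensor product, with the Koszul sign rule. For a smooth variety $X$ we put $\Omega=\Omega^1_X$.

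**Thickenings 1.1.** Let $X$ be smooth of dimension $n$. A *thickening* of $X$ is a sheaf of algebras $\mathcal A$ together with an isomorphism $\mathcal A/\mathcal I\cong\mathcal O_X$, where $\mathcal I$ is the ideal generated by commutators. We write $\bar a$ for the image of $a$ in $\mathcal O_X$, and $\mathfrak m_x$ for the kernel of the evaluation $\mathcal A_x\to\mathbb C$. The space $\mathfrak m_x/\mathfrak m_x^2$ has dimension $n$, so
$$\dim\mathcal A_x/\mathfrak m_x^4\le1+n+n^2+n^3. \tag{5}$$
We say that $\mathcal A$ is *free to order three* if equality holds at every point.

We recall what we need from [8, §§1–2]. Every algebra $A$ has an NC-filtration by ideals $F^k$. Here $F^0=A$, the ideal $F^1$ is generated by commutators, and
$$F^kF^l\subset F^{k+l},\qquad [F^k,F^l]\subset F^{k+l+1}.$$
If $\mathfrak m$ is an augmentation ideal, then $F^k\subset\mathfrak m^{k+1}$ for $k\ge1$. The algebra is *NC-nilpotent* if some $F^k$ vanishes, and *NC-complete* if $A=\varprojlim A/F^k$. An NC-complete algebra has a spectrum. Its underlying space is $\operatorname{Spec}A^{ab}$, and its structure sheaf is obtained by Ore localization of the algebras $A/F^k$. NC-schemes are glued from these spectra.

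An NC-complete algebra $A$ is *NC-smooth* if the $A/F^k$ are finitely generated and homomorphisms from $A$ lift along surjections of NC-nilpotent algebras with nilpotent kernel. An *NC-smooth thickening* of $X$ is an NC-scheme with abelianization $X$ that is locally the spectrum of such an algebra. Kapranov proved that every smooth affine variety has one.

The structure sheaf of an NC-smooth thickening, taken modulo $F^3$, is free to order three. Indeed, put $S=\mathbb C\langle t_1,\dots,t_n\rangle/(t)^4$, so that $F^3S=0$. Local coordinates at $x$ give a surjection $A\to S^{ab}$, which lifts to $A\to S$. The lift is onto, because it is onto modulo $(t)^2$. It factors through $\mathcal A_x/\mathfrak m_x^4$, which forces equality in (5).

**The cylinder 1.2.** The cylinder of an algebra $A$ in [2] is the pro-algebra $A*A/q^\infty$, where $q$ is the kernel of the fold map $A*A\to A$. Making the first copy of $A$ central turns $A*A$ into $A^{ab}\otimes A$. Accordingly, for a thickening $\mathcal A$ we put
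$$\mathfrak q=\ker(\mathcal O_X\otimes_{\mathbb C}\mathcal A\to\mathcal O_X),\qquad \mathcal C=(\mathcal O_X\otimes_{\mathbb C}\mathcal A)/\mathfrak q^4 .$$
This is a sheaf of algebras with $\mathcal O_X$ central. For $\mathcal A=\mathcal O_X$ it is the sheaf $\mathcal P^3$ of principal parts of order three, and in general it maps onto $\mathcal P^3$.

The ideal $\mathfrak q$ is spanned over $\mathcal O_X$ by the elements $\delta a=1\otimes a-\bar a\otimes1$. They satisfy
$$\delta(ab)=\bar a\,\delta b+\bar b\,\delta a+\delta a\,\delta b .$$
Modulo $\mathfrak q^2$, therefore, $\delta$ is a derivation that vanishes on $\mathcal I$. It induces a surjection $\Omega\to\mathfrak q/\mathfrak q^2$, and the map to principal parts gives a left inverse. Thus
$$\mathfrak q/\mathfrak q^2=\Omega. \tag{6}$$

**Tangent complex and Atiyah class 1.3.** Let a linear algebraic group $G$, with Lie algebra $\mathfrak g$, act on a smooth variety $W$. Write $D_G(W)$ for the quasi-coherent derived category of the stack $[W/G]$. We use only its objects that are bounded complexes of equivariant vector bundles. Put
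$$\mathbb L=(\Omega^1_W\to\mathfrak g^*\otimes\mathcal O_W),\qquad \mathfrak a=(\mathbb L[1])^\vee=(\mathfrak g\otimes\mathcal O_W\to T_W),$$
both in degrees $0$ and $1$. The first differential sends $df$ to $\xi\mapsto\xi f$. When $G$ is trivial, $\mathfrak a=T_W[-1]$.

Taking the cohomology of the fibre at a point $w$ is a symmetric monoidal functor to graded vector spaces. Its value on $\mathfrak a$ is the graded space $\mathfrak a_w$ with
$$\mathfrak a_w^0=\mathfrak g_w,\qquad \mathfrak a_w^1=T_wW/\mathfrak g w,$$
where $\mathfrak g_w$ is the Lie algebra of the stabilizer. We write $\xi\cdot y$ for the isotropy action of $\xi\in\mathfrak g_w$ on $y\in\mathfrak a_w$.

The Lie algebra $\mathfrak g$ acts on sections of an equivariant bundle $E$ by first order differential operators. This gives an $\mathcal O_W$-linear map from the jet bundle $J^1E$ to $\mathfrak g^*\otimes E$, and an exact sequence of complexes
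$$0\to\mathbb L\otimes E\to(J^1E\to\mathfrak g^*\otimes E)\to E\to0. \tag{7}$$
The sequence is functorial in $E$, so it makes sense for complexes too. Its connecting morphism is the Atiyah class $\mathrm{at}_E:E\to\mathbb L[1]\otimes E$. We need two properties.

(a) If $\pi:W\to X$ is a principal $G$-bundle, then under $D_G(W)\simeq D(X)$ the complex $\mathbb L$ becomes $\Omega^1_X$ and $\mathrm{at}$ becomes the usual Atiyah class. Indeed, the pull-back of the jet sequence on $X$ maps quasi-isomorphically to (7).

(b) On the fibre at $w$, the component of $\mathrm{at}_E$ along $H^0(\mathbb L[1]|_w)=\mathfrak g_w^*$ is the isotropy action, up to a universal sign. Indeed, for $\xi\in\mathfrak g_w$ and a section $v$ we have $(\xi v)(w)=\xi\cdot v(w)$. So the push-out of (7) along $\mathbb L|_w\to\mathfrak g_w^*[-1]$ is the shifted cone of the action map $E|_w\to\mathfrak g_w^*\otimes E|_w$.

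Let $\alpha:\mathfrak a\otimes\mathfrak a\to\mathfrak a$ be the dual of $\mathrm{at}_{\mathbb L[1]}$. By (b) we can fix its sign once and for all so that
$$\alpha(\xi,y)=\xi\cdot y\qquad(\xi\in\mathfrak g_w,\ y\in\mathfrak a_w). \tag{8}$$
For trivial $G$ this is, up to sign, the bracket on $T_W[-1]$ studied in [9].

## 2. The cocycle of the cylinder

In this section $X$ is a smooth variety and $\mathfrak a=T_X[-1]$.

**Theorem 2.0.** *If $X$ has a thickening that is free to order three, then there is a morphism $m:\mathfrak a\otimes\mathfrak a\to\mathfrak a$ in $D(X)$ such that*
$$m(m\otimes1)=m(1\otimes m),\qquad m-m\sigma=\alpha. \tag{9}$$

The proof rests on a version of the tubular neighborhood theorem of [5] and [2, 1.1]. Let $T^{\le3}\Omega$ be the tensor algebra of $\Omega$ over $\mathcal O_X$, modulo the tensors of degree at least $4$.

**Lemma 2.1.** *Let $\mathcal A$ be free to order three. Let $x^1,\dots,x^n$ be étale coordinates on an open set $U$, with lifts $\tilde x^\mu\in\mathcal A(U)$. Then $dx^\mu\mapsto\delta\tilde x^\mu$ defines an isomorphism of $\mathcal O_U$-algebras $\varphi:T^{\le3}\Omega|_U\to\mathcal C|_U$.*

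*Proof.* The homomorphism exists because $\mathcal O_X$ is central in $\mathcal C$ and $\mathfrak q^4$ is zero there. It is surjective by (6).

At a point $x$, the fibre of $\mathcal C$ as an $\mathcal O_X$-module is $\mathcal A_x/\mathfrak m_x^4$. Its dimension equals the rank of $T^{\le3}\Omega$, so $\varphi$ is bijective on every fibre. A local section of $\ker\varphi$ is therefore a section of a vector bundle that vanishes at every point. Hence it is zero. ∎

*Proof of Theorem 2.0.* Cover $X$ by open sets $U_i$ with isomorphisms $\varphi_i$ as in the lemma. Put $\theta_{ij}=\varphi_i^{-1}\varphi_j$. By (6), the restriction of this automorphism to $\Omega$ has the form
$$\theta_{ij}=1+b_{ij}+c_{ij},\qquad b_{ij}:\Omega\to\Omega^{\otimes2},\quad c_{ij}:\Omega\to\Omega^{\otimes3}.$$
The quadratic and cubic parts of the cocycle condition $\theta_{ik}=\theta_{ij}\theta_{jk}$ are
$$b_{ik}=b_{ij}+b_{jk},\qquad c_{ik}=c_{ij}+c_{jk}+(b_{ij}\otimes1+1\otimes b_{ij})\,b_{jk}.$$
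The first identity says that the $b_{ij}$ define a class $b\in\operatorname{Ext}^1(\Omega,\Omega^{\otimes2})$. The second says that
$$(b\otimes1+1\otimes b)\,b=0\quad\text{in }\operatorname{Ext}^2(\Omega,\Omega^{\otimes3}). \tag{10}$$

Next we compute the symmetric part of $b$. Let $x^\mu$ and $y^\mu$ be the coordinates on $U_i$ and $U_j$, and let $y$ be one of the latter. In $\mathcal P^2$ we have Taylor's formula
$$\delta y=\sum_\mu\frac{\partial y}{\partial x^\mu}\,\delta x^\mu+\frac12\sum_{\mu,\nu}\frac{\partial^2y}{\partial x^\mu\partial x^\nu}\,\delta x^\mu\delta x^\nu .$$
It determines the image of $b_{ij}(dy)$ in $S^2\Omega$. Let $\nabla_i$ be the connection on $\Omega|_{U_i}$ for which the $dx^\mu$ are horizontal, and define $\nabla_j$ likewise. Then
$$(1+\sigma)\,b_{ij}(dy)=\sum_{\mu,\nu}\frac{\partial^2y}{\partial x^\mu\partial x^\nu}\,dx^\mu\otimes dx^\nu=(\nabla_i-\nabla_j)(dy).$$
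So $(1+\sigma)b$ is the Atiyah class of $\Omega$, up to sign.

It remains to shift degrees. Let $s:\Omega\to\Omega[1]$ be the suspension, and put
$$\Delta=(s\otimes s)\,b\,s^{-1}:\Omega[1]\to\Omega[1]\otimes\Omega[1].$$
Both $s$ and $b$ are odd, so the sign rule gives
$$(1\otimes\Delta)\Delta-(\Delta\otimes1)\Delta=s^{\otimes3}(b\otimes1+1\otimes b)\,b\,s^{-1},\qquad \Delta-\sigma\Delta=(s\otimes s)(1+\sigma)\,b\,s^{-1}.$$
By (10), the dual of $\Delta$ is associative. Its commutator is $\pm\alpha$. Changing its sign if necessary, we obtain $m$. ∎

## 3. Thickenings and stabilizers

We now carry the product $m$ to points with nontrivial stabilizer.

**Theorem 3.0.** *Let a linear algebraic group $G$ act on a smooth variety $W$. Let $W^\circ\subset W$ be an invariant open set whose complement has codimension at least $4$, and let $W^\circ\to X$ be a principal $G$-bundle. Suppose that $X$ has a thickening that is free to order three.*

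*Then there is a morphism $m:\mathfrak a\otimes\mathfrak a\to\mathfrak a$ in $D_G(W)$ satisfying (9). In particular, for every $w\in W$ the space $\mathfrak a_w$ is a graded associative algebra in which*
$$\xi y-y\xi=\xi\cdot y\qquad(\xi\in\mathfrak g_w,\ y\in\mathfrak a_w). \tag{11}$$

**Lemma 3.1.** *Let $W^\circ\subset W$ be an invariant open set with complement of codimension at least $c\ge2$. Let $E$ be a bounded complex of equivariant vector bundles in degrees $\ge0$. The restriction map*
$$\operatorname{Hom}_{D_G(W)}(\mathfrak a^{\otimes p},E)\to\operatorname{Hom}_{D_G(W^\circ)}(\mathfrak a^{\otimes p},E)$$
*is injective if $c\ge p+1$, and bijective if $c\ge p+2$.*

*Proof.* Let $j$ be the open immersion. For a vector bundle $V$ on the smooth variety $W$ we have $j_*j^*V=V$, and $R^qj_*j^*V=0$ for $0<q<c-1$. This is the usual vanishing of local cohomology below the depth.

The complex $K=E\otimes(\mathfrak a^\vee)^{\otimes p}$ lies in degrees $\ge-p$. Hence the cone of $K\to Rj_*j^*K$ has no cohomology sheaves in degrees below $c-1-p$. Its hypercohomology on $[W/G]$ vanishes in the same range. The map of the lemma is the map induced on $\mathbb H^0$, so the long exact sequence gives the result. ∎

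*Proof of Theorem 3.0.* By Theorem 2.0 and 1.3(a), there is a product satisfying (9) over $W^\circ$. By the lemma with $p=2$ and $E=\mathfrak a$, it extends uniquely to $W$, and the extension satisfies $m-m\sigma=\alpha$. Its associator vanishes on $W^\circ$, hence on $W$ by the lemma with $p=3$. Now pass to the fibre at $w$ and use (8). ∎

**The trace classes 3.2.** Since $\mathfrak a$ is dualizable, a morphism $f:\mathfrak a\otimes\mathfrak a\to\mathfrak a$ has a trace over its second argument. This is the composite $\mathfrak a\to\mathfrak a\otimes\mathfrak a^\vee\to\mathcal O_W$. For $m$ as in Theorem 3.0, put
$$\tau=\operatorname{tr}(m+m\sigma),\qquad\kappa=\operatorname{tr}(m-m\sigma).$$
Over $W^\circ$ these are classes in $H^1(X,\Omega)$. At each $w\in W$ they induce linear forms on $\mathfrak g_w$.

Let $L_\xi$ and $R_\xi$ denote left and right multiplication by $\xi\in\mathfrak g_w$ on $\mathfrak a_w$. The fibre functor is symmetric monoidal, so it takes traces to supertraces. Thus
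$$\tau(\xi)=\operatorname{str}(L_\xi+R_\xi),\qquad\kappa(\xi)=\operatorname{str}(L_\xi-R_\xi). \tag{12}$$

## 4. Linear quotients

For quotients of a representation, the necessary condition of section 3 is also sufficient.

**Theorem 4.0.** *Let $W$ be a representation of a connected reductive group $G$. Let $W^\circ\subset W$ be an invariant open set whose complement has codimension at least $4$, and let $\pi:W^\circ\to X$ be a principal $G$-bundle. The following are equivalent.*

*i) $X$ has a thickening that is free to order three.*

*ii) The pair $(G,W)$ has the form (4).*

*iii) $X$ has an NC-smooth thickening.*

*Proof.* We saw in 1.1 that iii) implies i).

Assume i), and apply Theorem 3.0 at $w=0$, where $\mathfrak a_w=\mathfrak g\oplus W$. Then $\mathfrak g$ is an associative algebra, $W$ is a bimodule over it, and $\xi$ acts on $W$ as $L_\xi-R_\xi$. This action is faithful, because $G$ acts freely on $W^\circ$.

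The radical $J$ of the associative algebra $\mathfrak g$ is a nilpotent Lie ideal. It therefore lies in the center of the reductive Lie algebra $\mathfrak g$, and acts semisimply on $W$. But for $\xi\in J$ the operators $L_\xi$ and $R_\xi$ commute and are nilpotent, so $\xi$ also acts nilpotently. Hence $J=0$ and $\mathfrak g=\prod_{i=1}^t\operatorname{End}(V_i)$.

Adjoining a unit gives the algebra $\prod_{i=0}^t\operatorname{End}(V_i)$, with $V_0=\mathbb C$. Every finite-dimensional bimodule over it is a sum of the $\operatorname{Hom}(V_i,V_j)$. This decomposes $W$ as in (4).

The group $G'=\prod_{i\ge1}GL(V_i)$ now acts on $W$, and its image has the same Lie algebra as $G$. So $G'$ maps onto $G$ with finite kernel. Form the graph on $\{0,\dots,t\}$ with an edge for each summand of $W$. It is connected, since otherwise the scalars on a component not containing $0$ would give an infinite kernel. An element of the kernel acts by equal scalars at the two ends of each edge, and by $1$ on $V_0$. It is therefore trivial. This proves ii).

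Assume ii), and choose bases of the $V_i$. For an NC-nilpotent algebra $S$, let $G(S)=\prod_{i\ge1}GL_{\dim V_i}(S)$. Let $W(S)$ be the corresponding sum of spaces of matrices over $S$. An element $\gamma\in G(S)$ acts on a summand $\operatorname{Hom}(V_i,V_j)$ by $w\mapsto\gamma_jw\gamma_i^{-1}$, with $\gamma_0=1$. For $U\subset X$ open and affine, let $W_U(S)\subset W(S)$ consist of the elements whose image in $W(S^{ab})$ is a point of $\pi^{-1}(U)$.

Principal bundles under products of general linear groups are Zariski locally trivial. So $X$ is covered by affine sets $U$ over which $\pi$ has a section $u\in W(\mathcal O(U))$. Choose an NC-smooth algebra $A$ with $A^{ab}=\mathcal O(U)$, and lift the entries of $u$ to get $\tilde u\in W(A)$. We claim that the map
$$G(S)\times\operatorname{Hom}(A,S)\to W_U(S),\qquad(\gamma,f)\mapsto\gamma\cdot f(\tilde u) \tag{13}$$
is bijective for every $S$.

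For commutative $S$ this is the isomorphism $G\times U\cong\pi^{-1}(U)$. In general, let $I=F^kS$ be the last nonzero term of the NC-filtration, with $k\ge1$. Assume the claim for $S/I$. The ideal $I$ is central and is annihilated by $F^1S$, so it is an $S^{ab}$-module.

Each of the three sets in (13) maps onto the corresponding set for $S/I$. For $\operatorname{Hom}(A,S)$ this holds because $A$ is NC-smooth. The fibres are torsors under $\mathfrak g\otimes I$, $\operatorname{Der}(\mathcal O(U),I)$ and $W\otimes I$, respectively. Replacing $(\gamma,f)$ by $((1+\eta)\gamma,f+D)$ changes the image by
$$\eta\cdot(\bar\gamma\cdot\bar f(u))+\bar\gamma\cdot D(u),$$
where bars denote reduction to $S^{ab}$. This is the differential of the isomorphism $G\times U\to\pi^{-1}(U)$ at the point $(\bar\gamma,\bar f)$, tensored with $I$. It is bijective, and the claim follows by induction on $k$.

Thus $A$ represents the functor $S\mapsto W_U(S)/G(S)$, which involves no choices. For affine $U'\subset U$, the open part of the spectrum of $A$ over $U'$ represents the corresponding subfunctor. By Yoneda's lemma the spectra are canonically isomorphic over the intersections of the sets $U$, and these isomorphisms satisfy the cocycle condition. They glue to an NC-smooth thickening of $X$. ∎

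**Corollary 4.1.** *Fix a finite quiver, a dimension vector $(d_i)$ with positive entries, and a stability condition in the sense of [10]. Suppose that the representations which are not stable form a locus of codimension at least $4$. Then the moduli space of stable representations has an NC-smooth thickening if and only if some $d_i$ equals $1$.*

*Proof.* The stable locus is a principal bundle over the moduli space, with group $G=(\prod GL_{d_i})/\mathbb C^*$. If $d_{i_0}=1$, then $G\cong\prod_{i\ne i_0}GL_{d_i}$, and we are in the situation of (4).

If all $d_i\ge2$, the number of simple factors of $\mathfrak g$ exceeds the dimension of its center by one. This cannot happen for a product of general linear groups. ∎

**Corollary 4.2.** *Let $X$ be a smooth complete toric variety in whose fan any three rays span a cone. Then $X$ has an NC-smooth thickening if and only if $\operatorname{Pic}X$ has a basis $e_1,\dots,e_t$ such that, with $e_0=0$, the class of every invariant prime divisor has the form $e_i-e_j$.*

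*Proof.* In Cox's presentation [4], $G$ is the torus with character group $\operatorname{Pic}X$, and the weights of $W$ are the classes of the invariant prime divisors. The hypothesis on the fan says that the deleted locus has codimension at least $4$. Since $G$ is a torus, all the $V_i$ in (4) must be lines. ∎

**Remark 4.3.** Let $G=\mathbb C^*$ act on $\mathbb C^{n+1}\oplus\mathbb C$ with weights $1$ and $k$, where $n\ge3$. Theorem 4.0 shows that the total space of $\mathcal O_{\mathbb P^n}(k)$ has an NC-smooth thickening exactly when $|k|\le1$. Thickenings restrict to open sets, so the projective fourfold $\mathbb P(\mathcal O\oplus\mathcal O(2))$ over $\mathbb P^3$ has none.

## 5. Vector bundles on a curve

Let $C$ be a connected smooth projective curve of genus $g\ge2$, and let $\Lambda$ be a line bundle of degree $d$ on $C$. Put $e=(r-1)(g-1)$. The main result of the paper is the following.

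**Theorem 5.0.** *Suppose that $e\ge4$, or that $e=3$ and $\gcd(r,d)=1$. Then neither $U(r,d)$ nor $SU(r,\Lambda)$ has a thickening that is free to order three. In particular, neither has an NC-smooth thickening.*

**Corollary 5.1.** *Under the same hypothesis, there is no NC-scheme with abelianization $U(r,d)$ whose completion at each point $[E]$ is the hull of the noncommutative deformation functor of $E$. In particular, the local thickenings of [15] cannot be glued, whatever transition isomorphisms are used.*

*Proof of Corollary 5.1.* Since $\operatorname{Ext}^2(E,E)=0$, the hull is the algebra (1), with $n=\dim\operatorname{Ext}^1(E,E)=\dim U(r,d)$. The structure sheaf of such an NC-scheme, taken modulo $F^3$, would be free to order three. ∎

*Proof of Theorem 5.0.* We first recall the standard parameter spaces; see [7, Chapter 4]. Suppose that finitely many bundles of rank $r$ and determinant $\Lambda$ are given. Choose $\nu$ so large that $E(\nu)$ is globally generated with $H^1=0$, both for these bundles and for all stable bundles of rank $r$ and degree $d$.

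Let $W$ be the open part of the Quot scheme that parametrizes bundles of rank $r$ and degree $d$ with these two properties, together with a basis of $H^0(E(\nu))$ up to scalars. Let $W_\Lambda\subset W$ be the locus where $\det E\cong\Lambda$. Both are smooth, and $G=PGL_N$ acts on them by change of basis. Their stable loci are principal $G$-bundles over $U(r,d)$ and $SU(r,\Lambda)$.

At a point $w\in W$ representing $E$ we have
$$\mathfrak a_w^0=\operatorname{End}(E)/\mathbb C,\qquad\mathfrak a_w^1=\operatorname{Ext}^1(E,E), \tag{14}$$
and the isotropy action is induced by conjugation. For $W_\Lambda$, replace $\operatorname{Ext}^1(E,E)$ by its trace-free part. By Lemma 5.2 below, the complement of the stable locus has codimension at least $4$ in both cases.

Suppose that $U(r,d)$, respectively $SU(r,\Lambda)$, has a thickening that is free to order three. Then Theorem 3.0 applies to $W$, respectively $W_\Lambda$, whichever bundles were given. We distinguish two cases.

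Assume first that $h=\gcd(r,d)>1$. Choose a stable bundle $E_1$ of rank $r/h$ whose determinant is an $h$-th root of $\Lambda$. Take $E=E_1^{\oplus h}$ as the given bundle. By (11) and (14), the simple Lie algebra $\mathfrak{gl}_h/\mathbb C$ is the commutator algebra of an associative algebra. The radical of that algebra is a nilpotent Lie ideal, hence zero. So the algebra is semisimple and has a nonzero center, which is a contradiction.

Assume now that $\gcd(r,d)=1$. For any integer $d_1$ we can choose a line bundle $E_1$ of degree $d_1$ and a stable bundle $E_2$ of rank $r-1$ such that $E=E_1\oplus E_2$ has determinant $\Lambda$. Put $k=rd_1-d$. Let $\xi\in\operatorname{End}(E)/\mathbb C$ be the class of the projection onto $E_1$. Lemma 5.3 below shows that the trace classes satisfy
$$\kappa(\xi)=2k,\qquad2(e-1)\le|\tau(\xi)|\le2(e-1+M), \tag{15}$$
where $M=(r-1)^2(g-1)+g+1$.

Take as the given bundles two of this kind, $E$ and $E'$, whose invariants satisfy
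$$k>0,\qquad(e-1)\,k'>(e-1+M)\,k. \tag{16}$$
Write $\xi$ and $\xi'$ for the corresponding projections.

If we are working on $W$, restrict $\tau$ and $\kappa$ to $W_\Lambda$ by means of the natural map $\mathfrak a_{W_\Lambda}\to\mathfrak a_W|_{W_\Lambda}$. This map is the identity in degree $0$, so the values (15) do not change. In either case we now have two elements of $\operatorname{Hom}(\mathfrak a_{W_\Lambda},\mathcal O)$. By Lemma 3.1 with $p=1$, this group embeds in $H^1(SU(r,\Lambda),\Omega)$.

Since $r$ and $d$ are coprime, $SU(r,\Lambda)$ is smooth and projective, and its second Betti number is $1$ [1, §9]. So $\tau$ and $\kappa$ are linearly dependent. Evaluating at $\xi$ and $\xi'$ gives $\tau(\xi)\,k'=\tau(\xi')\,k$. By (15),
$$2(e-1)\,k'\le|\tau(\xi)|\,k'=|\tau(\xi')|\,k\le2(e-1+M)\,k .$$
This contradicts (16). ∎

**Lemma 5.2.** *In $W$ and in $W_\Lambda$, the bundles that are not stable form a locus of codimension at least $e$. If $\gcd(r,d)=1$, the codimension is at least $e+1$.*

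*Proof.* This is the usual dimension count. A bundle $E$ that is not stable fits in an exact sequence $0\to E_1\to E\to E_2\to0$ of bundles of positive ranks $r_i$ and degrees $d_i$, with $k=r_2d_1-r_1d_2\ge0$. In the coprime case $k\ge1$. Only finitely many such numerical types occur in $W$.

The stack of sequences of a given type has dimension
$$-\chi(E_1,E_1)-\chi(E_2,E_2)-\chi(E_2,E_1).$$
It maps representably to the stack of bundles, which has dimension $-\chi(E,E)$. Its image therefore has codimension at least
$$-\chi(E_1,E_2)=r_1r_2(g-1)+k\ge e+k .$$
Since $W$ is smooth over the stack of bundles, the assertion for $W$ follows.

Tensoring with line bundles of degree zero preserves stability and permutes the determinants transitively. So the same bound holds in the stack of bundles with determinant $\Lambda$, and hence in $W_\Lambda$. ∎

**Lemma 5.3.** *For $E=E_1\oplus E_2$ and $\xi$ as in the coprime case above, the relations (15) hold.*

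*Proof.* By (11) and (14), the operator $L_\xi-R_\xi$ on $\mathfrak a_w$ is diagonalizable, with eigenvalues in $\{1,0,-1\}$. Its eigenspaces for $1$ and $-1$ are $\operatorname{Ext}^*(E_2,E_1)$ and $\operatorname{Ext}^*(E_1,E_2)$. By Riemann–Roch their Euler characteristics are
$$\chi_+=-e+k,\qquad\chi_-=-e-k .$$
Hence $\kappa(\xi)=\chi_+-\chi_-=2k$ by (12). Also $\chi_++\chi_-=-2e\ne0$, so at least one of these eigenspaces is nonzero.

The eigenspace for $0$ is $\mathbb C\xi$ in degree $0$, because $E_1$ and $E_2$ are simple. In degree $1$ it is contained in $\operatorname{Ext}^1(E_1,E_1)\oplus\operatorname{Ext}^1(E_2,E_2)$, which has dimension $M$.

The element $\xi^2$ has degree $0$ and commutes with $\xi$. So $\xi^2=\lambda\xi$ for some scalar $\lambda$. Associativity gives
$$L_\xi^2=\lambda L_\xi,\qquad R_\xi^2=\lambda R_\xi,\qquad L_\xi R_\xi=R_\xi L_\xi .$$
If $\lambda$ were zero, $L_\xi-R_\xi$ would be nilpotent, which it is not. So $L_\xi$ and $R_\xi$ are simultaneously diagonalizable, with eigenvalues in $\{0,\lambda\}$. Their difference has an eigenvalue $\pm1$, so $\lambda=\pm1$.

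It follows that $L_\xi+R_\xi$ acts as $\lambda$ on the eigenspaces of $L_\xi-R_\xi$ for $1$ and $-1$. On the eigenspace for $0$ its eigenvalues lie in $\{0,2\lambda\}$, and it acts on $\xi$ as $2\lambda$. Let $\ell$ be the multiplicity of the eigenvalue $2\lambda$ in degree $1$, so that $0\le\ell\le M$. Then
$$\tau(\xi)=\lambda(\chi_++\chi_-)+2\lambda(1-\ell)=-2\lambda(e-1+\ell).$$
This gives the inequalities in (15). ∎

**Remark 5.4.** Some restriction on $r$ and $g$ is necessary. Jacobians have NC-smooth thickenings [13]. For $g=2$, the space $SU(2,\mathcal O)$ is the complement of a Kummer surface in $\mathbb P^3$ [11]. It is affine, so it too has one.

For $r\ge2$, Theorem 5.0 leaves out only the pairs $(r,g)=(2,2)$, $(2,3)$ and $(3,2)$, and the pairs $(2,4)$ and $(4,2)$ in even degree. Apart from the affine example just given, we do not decide these cases.
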